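# Extensive chaos for randomly split Lorenz-96 and Euler equations at every step size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agazzi, Mattingly and Melikechi proved that the random splittings of conservative Lorenz-96 and of Galerkin 2D Euler have a positive top Lyapunov exponent when the step size is small. We remove the restriction on the step size and give quantitative bounds that are uniform in the dimension. In both models the sum of the positive exponents grows at least linearly with the number of degrees of freedom. For Lorenz-96 this growth is sharp, and at small steps a positive fraction of the exponents stays away from zero. We also extend their general criterion to all step sizes and make it quantitative.

## 1. Introduction

### 1.1 Setting

Let $X_1,\dots,X_M$ be complete vector fields on $\mathbb R^D$ with flows $\varphi^j_t$. One step of the *random splitting* with step size $h>0$ is
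$$\Phi=\varphi^M_{h\tau_M}\circ\dots\circ\varphi^1_{h\tau_1},$$
where the $\tau_j$ are independent with law $\rho$. Let $\Phi^m$ be the composition of $m$ independent steps. We assume only:

**(H)** $\mathbb E|\tau|<\infty$, $\mathbb E\tau=1$, and $\rho$ is not singular with respect to Lebesgue measure.

**Lorenz-96.** For $n\ge4$ the fields are
$$V_j(x)=x_{j-1}(x_{j+1}e_j-x_je_{j+1}),\qquad j\in\mathbb Z/n,$$
taken in some fixed order. The measure $\mu$ is uniform on the sphere $|x|=R$.

**Euler.** A *top* with coefficients $(c_1,c_2,c_3)$ of sum zero is the field
$$\dot x_1=c_1x_2x_3,\qquad \dot x_2=c_2x_1x_3,\qquad \dot x_3=c_3x_1x_2 .$$
The Euler variables are $q_k=a_k+ib_k=\overline{q_{-k}}$, for $k\in\mathbb Z^2$ with $0<|k|_\infty\le N$. We count $\pm k$ as one mode, so there are $2N(N+1)$ modes and $D=4N(N+1)$. Put
$$C_{k\ell}=\frac{\langle k,\ell^\perp\rangle}{4\pi}\left(|k|^{-2}-|\ell|^{-2}\right).$$
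Each non-collinear triad $j+k+\ell=0$ contributes four tops with coefficients $\pm(C_{k\ell},C_{\ell j},C_{jk})$. They act on $(a_j,a_k,a_\ell)$, $(a_j,b_k,b_\ell)$, $(b_j,a_k,b_\ell)$ and $(b_j,b_k,a_\ell)$. The fields are taken in any fixed order. Our estimates change only by constants if $k$ and $-k$ are treated as independent, or if each field is listed a bounded number of times.

The fields conserve $Z=\sum|q_k|^2$ and $E=\sum|k|^{-2}|q_k|^2$. For $E<Z<2N^2E$, let $\mu$ be Lebesgue measure conditioned on $(Z,E)$. Explicitly, the phases are independent and uniform, and $(|q_k|^2)_k$ is uniform on the polytope defined by the two constraints.

In both models every flow preserves $\mu$. For exponential times $\mu$ is ergodic ([1], [2, Theorem 3.8]), and Section 2 shows that ergodicity does not depend on $\rho$, $h$ or the order. Let $\lambda_1\ge\lambda_2\ge\dots$ be the Lyapunov exponents per step on the level set, and put
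$$\Sigma=\sum_i\max(\lambda_i,0).$$

### 1.2 Previous results

To my knowledge, the best result for these systems is that of Agazzi, Mattingly and Melikechi [2, Theorems 1.1 and 1.2]: $\lambda_1>0$ for $h<h_*$. It gives no rate. It assumes that $\rho$ has a density, exponential tails, and support containing an interval $(0,\varepsilon)$.

Quantitative results are known for other random systems.

* With additive white noise and weak damping $\epsilon$, one has $\lambda_1/\epsilon\to\infty$ in fixed dimension. This is due to Bedrossian, Blumenthal and Punshon-Smith [3] for Lorenz-96, and to Bedrossian and Punshon-Smith [4] for Galerkin Navier–Stokes.
* Blumenthal, Xue and Yang [5] bound all exponents of noisy coupled standard maps, when the nonlinearity is large depending on the dimension. They raise the question of the large-dimension limit at fixed parameters.
* Drogin [6] obtains dimension-explicit gaps for i.i.d. block Anderson transfer matrices.

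Extensive chaos in forced Lorenz-96 has been observed numerically [7].

### 1.3 New results

In Theorems A and B, the constants $c,C,s_1>0$ depend only on $\rho$.

**Theorem A (Lorenz-96).** Let $n\ge4$ and $R,h>0$. Put $\sigma=R/\sqrt n$ and $s=h\sigma$.

(a) For every order of the fields,
$$c\,n\min(1,s^2)\le\Sigma\le C\,n\log(1+s).$$
In particular $\lambda_1\ge c\min(1,s^2)$, uniformly in $n$.

(b) For the order $V_1,\dots,V_n$, we have $\Sigma\ge c\,n\log(1+s^2)$. Hence $\Sigma\asymp n\log(1+s)$ for $s\ge1$.

(c) Suppose $\mathbb E\tau^2<\infty$ and $s\le s_1$. For every order, at least $cs^2n$ exponents exceed $cs^2$.

**Theorem B (Euler).** Let $N\ge3$, $E<Z<2N^2E$ and $h>0$. Put
$$\Xi=\min(Z-E,\;2N^2E-Z),\qquad \sigma=\sqrt\Xi/N,\qquad s=h\sigma .$$
For every order of the fields,
$$\Sigma\ge cN^4\min(1,s^2),\qquad \lambda_1\ge c\min(N^2,h^2\Xi).$$
There is an absolute constant $N_0$ such that $\Sigma\ge cN^4\log(1+s^2)$ for $N\ge N_0$.

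Thus, at fixed $h$, $E$ and $Z$, we have $\liminf_{N\to\infty}\lambda_1\ge ch^2(Z-E)$.

The general criterion [2, Theorem 4.1] has the following hypotheses.

* The fields are analytic, and bounded with two derivatives on a $d$-dimensional orbit $\mathcal X$.
* The law $\rho$ has mean one and the properties listed in Section 1.2.
* The probability $\mu$ is absolutely continuous on $\mathcal X$, and stationary and ergodic for all $h$. Also $\mathbb E D_{KL}(\Phi^m_*\mu\|\mu)<\infty$ for all $m$.
* The Lie bracket condition holds at a point of $\operatorname{supp}\mu$.

Call the splitting *rigid* if the maps $\varphi^j_t$, $t\ge0$, preserve one of two measurable structures on some forward-invariant open set of full measure: a conformal structure, or a field of finite families of proper nonzero tangent subspaces. These are Alternatives 1 and 2 of [2]. That paper proves part (a) below for small $h$.

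**Theorem C.** Under these hypotheses, suppose the splitting is not rigid.

(a) For every $h>0$, we have $d\lambda_1>\lambda_1+\dots+\lambda_d$.

(b) If each flow preserves $\mu$, then $\lambda_1\ge c\min(1,h^2)$ for all $h>0$, with $c>0$ independent of $h$.

I do not claim that the order $s^2$ is sharp as $s\to0$. Theorem A leaves a gap between $s^2$ and $s$ there.

### 1.4 Method

Bounding Lyapunov exponents by averages of unitary operators goes back to Furstenberg [8] and Virtser [9]. We test such an average on a Gaussian, which detects the whole sum $\Sigma$. A single pair of interacting fields already contracts the average, and the contractions from different pairs multiply. To handle arbitrary orders we adapt the telescoping argument behind the detectability lemma [10, 11].

## 2. Weighted contractions bound $\Sigma$

Assume that every flow preserves $\mu$. For Theorems A and B, let derivatives act on the ambient space $\mathbb R^D$. This adds only zero exponents, because the differentials of the conserved quantities trivialize the quotient by the tangent space. For Theorem C(b), let derivatives act on $T\mathcal X$.

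In both cases the exponents sum to zero. In the first case the fields are divergence free. In the second, $\log|\det D\Phi|$ is an integrable coboundary, because $\mu$ has a density. Hence $\Sigma=\frac12\sum_i|\lambda_i|$.

Let $\mathcal H=L^2(\mu(dx)\,d\xi)$, where $\xi$ ranges over covectors at $x$. A $\mu$-preserving diffeomorphism acts unitarily by
$$(U_\varphi f)(x,\xi)=|\det D\varphi(x)|^{-1/2}f\big(\varphi(x),\,\xi\circ D\varphi(x)^{-1}\big).$$
Write $U^j_t=U_{\varphi^j_t}$ and $T_j=\mathbb E\,U^j_{h\tau}$, so that $\mathbb E\,U_\Phi=T_1\cdots T_M$. Functions of $x$ act on $\mathcal H$ by multiplication.

**Lemma 1.** Let $w(\tau_1,\dots,\tau_M,x)$ be bounded and measurable. If $T_w=\mathbb E[e^wU_\Phi]$ has norm at most $1$, then $\Sigma\ge\mathbb E\int w\,d\mu$.

*Proof.* Let $\psi$ be the unit vector proportional to $e^{-|\xi|^2/2}$. Let $w_m$ be the sum of $w$ along $m$ steps, and let $e^{\ell_i}$ be the singular values of $D\Phi^m(x)$. Independence and a Gaussian integration give
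$$1\ge\langle T_w^m\psi,\psi\rangle=\mathbb E\int e^{w_m}\prod_i(\cosh\ell_i)^{-1/2}d\mu\ \ge\ \mathbb E\int e^{w_m-\frac12\sum_i|\ell_i|}\,d\mu .$$
By Jensen's inequality and stationarity,
$$\tfrac12\,\mathbb E\int\sum_i|\ell_i|\,d\mu\ge m\,\mathbb E\int w\,d\mu .$$
By Oseledets' theorem, $\ell_i/m\to\lambda_i$ almost surely. The convergence holds in $L^1$, since $|\ell_i|$ is at most a constant times the sum of the $|\tau|$'s used. ∎

The characteristic function of $\rho$ satisfies, for some $\theta,c>0$,
$$|\hat\rho(y)|^2+\theta|1-\hat\rho(y)|^2\le1,\qquad |1-\hat\rho(y)|\ge c\min(1,|y|).\tag{1}$$
Near $0$ this follows from $\hat\rho(y)=1+iy+o(y)$ and $1-|\hat\rho(y)|^2\ge cy^2$. Away from $0$, non-singularity gives $\sup|\hat\rho|<1$.

The spectral theorem for the group $U^j_t$ now gives
$$\|T_jf\|^2+\theta\|(I-T_j)f\|^2\le\|f\|^2.\tag{2}$$
The same inequality holds for the flows acting on $L^2(\mu)$. With (1), it shows that a function fixed by the transition operator is fixed by each flow. So ergodicity is independent of $\rho$, $h$ and the order.

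## 3. Two linked fields

Fix $K\ge1$. On the unit sphere $S^2$ consider
$$\mathsf V=\alpha(u_1)(u_2\partial_1-u_1\partial_2),\qquad \mathsf W=\beta(u)(u_3\partial_2-u_2\partial_3).$$
Here $\alpha$ is smooth, $K^{-1}\le\alpha\le K$ and $|\alpha'|\le K$. The speed $\beta$ has one of two forms, with $K^{-1}\le|\beta_1|\le K$ in both:
$$\text{(L)}\quad\beta=\beta_1u_1,\qquad\qquad\text{(E)}\quad\beta=\sqrt{\beta_0+\beta_1u_3^2}\in[K^{-1},K].$$

**Definition.** Two fields are *$K$-linked at scale $\sigma$ on a Borel set $\Omega$* if $\Omega$ is measurably partitioned into embedded 2-spheres with the following properties. Each sphere is invariant under both flows. In suitable coordinates on it, depending measurably on the sphere, the two fields are $\sigma\mathsf V$ and $\sigma\mathsf W$ in some order.

Let $PS^2$ be the space of pairs $(u,\pm v)$, with $v$ a unit tangent vector at $u$. Both flows lift to $PS^2$.

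**Lemma 2.** For $0<\delta\le\frac12$ there is a Borel partition $PS^2=G\sqcup H$ with the following property. In any time interval $I$ with $|I|\ge\delta^{-17}$, every $\mathsf V$-orbit spends time at most $C_K\delta|I|$ in $G$, and every $\mathsf W$-orbit spends time at most $C_K\delta|I|$ in $H$.

*Proof.* We may assume that $\delta$ is small in terms of $K$. Put
$$G_1=\{|v_1|\le\delta^7,\ |u_3|\ge\delta^3\},\qquad G_2=\{u_1^2+u_2^2\ge\delta^2,\ \min(|u_1|,|u_2|)\le\delta^2\},$$
$$H_2=\{|u_3|<\delta^3,\ |u_1|>\delta^2,\ |u_2|>\delta^2\}.$$
These three sets cover $\{|v_1|\le\delta^7\}$. In case (L), put $H_1=\{|v_1|>\delta^7\}$ and $H_3=\emptyset$. In case (E), put
$$H_1=\{|v_1|>\delta^7,\ |u_1|>\delta^2\},\qquad H_3=\{u_1^2+u_2^2<\delta^2\};$$
then $G_2\cup H_3$ covers $\{|u_1|\le\delta^2\}$. In both cases the five sets cover $PS^2$. Take $G=G_1\cup G_2$. It suffices to estimate each set separately.

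*The sets $G_2,H_2,H_3$.* Each occupies an angle $O(\delta)$ on any orbit circle of the relevant field. On a circle that meets the set, the angular speed varies by a factor at most $K^2$, and the period is at most $C\delta^{-2}$. This gives the bound.

*The set $G_1$.* Under $\mathsf V$, the coordinate $u_3$ is constant, and a tangent vector $\eta$ satisfies $\dot\eta_1=\alpha\eta_2+\alpha'u_2\eta_1$. So $v=\eta/|\eta|$ satisfies $\dot v_1=\alpha v_2+O(|v_1|)$. From $u\cdot v=0$ and $|v|=1$ we get $|u_3|\le2(|v_1|+|v_2|)$. On an orbit that meets $G_1$, therefore,
$$|v_1|+|\dot v_1|\ge 2\gamma,\qquad|\dot v_1|\le C,\qquad\text{where }\gamma=c\delta^3 .$$
On each component of $\{t:|v_1|<\gamma\}$, the function $v_1$ runs monotonically between $\pm\gamma$ with speed at least $\gamma$. The component has length at least $\gamma/C$, and it contributes at most $2\delta^7/\gamma$ to the time in $G_1$. So the total time is at most $C\delta^7\gamma^{-2}|I|\le C\delta|I|$.

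*The set $H_1$.* Write $u_1=z$ and $(u_2,u_3)=r(\sin\vartheta,\cos\vartheta)$ with $r=\sqrt{1-z^2}$. Then
$$\mathsf W=\beta\partial_\vartheta,\qquad |\eta|^2=r^{-2}\eta_z^2+r^2\eta_\vartheta^2 .$$
On $H_1$ we have $r\ge|v_1|>\delta^7$, and hence $|\eta_\vartheta/\eta_z|\le\delta^{-14}$. Along the flow, $z$ and $\eta_z$ are constant, and
$$\dot\eta_\vartheta=\partial_z\beta\,\eta_z+\partial_\vartheta\beta\,\eta_\vartheta .$$

In case (L), the ratio $\eta_\vartheta/\eta_z$ has constant derivative $\beta_1$. So the whole orbit spends time at most $C\delta^{-14}$ in $H_1$.

In case (E), the quantity $p=\eta_\vartheta/(\beta\eta_z)$ satisfies
$$\dot p=\partial_z\beta/\beta=-\beta_1z\cos^2\vartheta/\beta^2 .$$
So $p$ is monotone, and it changes by at least $c|z|\ge c\delta^2$ per revolution. A revolution takes time at most $2\pi K$, and $|p|\le K\delta^{-14}$ on $H_1$. So the whole orbit spends time at most $C\delta^{-16}\le C\delta|I|$ in $H_1$. ∎

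**Lemma 3.** Let $X_a,X_b$ be $K$-linked at scale $\sigma$ on $\Omega$. Let $L\ge1$, and let $\rho_0\le L$ be a probability density supported in $[-L,L]$. Put $S_j=\int U^j_{ht}\rho_0(t)\,dt$. Then
$$\|1_\Omega S_aS_b\|\le C_{K,L}\,(h\sigma)^{-1/34}.$$

*Proof.* We may assume $\delta=(h\sigma)^{-1/17}\le\frac12$. For $x\in\Omega$ and almost every $\xi$, the kernel of $\xi$ meets the tangent plane of the sphere through $x$ in a line. This defines a map to $PS^2$ that intertwines the lifted flows.

Pull back the partition of Lemma 2. This splits $\{(x,\xi):x\in\Omega\}$ into sets $Y_a,Y_b$ such that, for $j=a,b$, the averages $S_j(1_{Y_j})$ and $S_j^*(1_{Y_j})$ are at most $C\delta$ pointwise. (We use this lemma only for divergence-free fields on $\mathbb R^D$. There $U^j_t$ is composition with a measure-preserving flow.)

By Cauchy–Schwarz, $|S_a(1_{Y_a}f)|^2\le C\delta\,S_a(|f|^2)$. Integrating gives $\|S_a1_{Y_a}\|^2\le C\delta$. In the same way $\|1_{Y_b}S_b\|^2=\|S_b^*1_{Y_b}\|^2\le C\delta$. Since $\Omega$ is invariant,
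$$1_\Omega S_aS_b=S_a1_{Y_a}S_b+S_a1_{Y_b}S_b ,$$
and the lemma follows. ∎

## 4. Adding the contributions of many pairs

In this section the fields are divergence free. For each $\nu$ in a finite set, $X_{a_\nu}$ and $X_{b_\nu}$ are $K$-linked at scale $\sigma$ on $\Omega_\nu$. Put $s=h\sigma$.

A *window* for pair $\nu$ is a set of indices $\mathcal W_\nu\supset\{a_\nu,b_\nu\}$ such that each flow $\varphi^j$ with $j\notin\mathcal W_\nu$ preserves $\Omega_\nu$ and commutes with $\varphi^{a_\nu}$ and $\varphi^{b_\nu}$.

**Proposition 4.** Suppose the pairs have disjoint windows of size at most $r$. Then, with $\epsilon=c(K,r,\rho)\min(1,s^2)$,
$$\Big\|\prod_\nu(1+\epsilon1_{\Omega_\nu})^{1/2}\;T_1\cdots T_M\Big\|\le1 .\tag{3}$$
Consequently $\Sigma\ge c\min(1,s^2)\sum_\nu\mu(\Omega_\nu)$.

*Proof.* **Step 1: one pair.** Drop the index $\nu$. Apply Lemma 3 with $\rho_0$ uniform on $[0,1]$ and step $h_0=s_0/\sigma$. Choose $s_0=s_0(K)$ so large that $\|1_\Omega S_aS_b\|\le\frac12$. Then $\Gamma=\sum_{m\ge0}1_\Omega(S_aS_b)^m$ has norm at most $2$, and
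$$1_\Omega=\Gamma(I-S_a)+\Gamma S_a(I-S_b).$$
By (1),
$$|1-\hat\rho_0(h_0y)|\le\frac{C}{\min(1,s)}\,|1-\hat\rho(hy)| .$$
The spectral theorem therefore gives
$$1_\Omega=B_a(I-T_a)+B_b(I-T_b),\qquad\|B_a\|,\|B_b\|\le C/\min(1,s).\tag{4}$$
The operators $B_a,B_b$ lie in the von Neumann algebra $\mathcal A_\nu$ generated by $1_\Omega$, $U^a_t$ and $U^b_t$. Because the windows are disjoint, $\mathcal A_\nu$ commutes with all the indicators $1_{\Omega_{\nu'}}$.

**Step 2: marked products.** Let $o=(o_\nu)$ with $o_\nu\in\mathcal W_\nu\cup\{0\}$, and let $|o|$ be the number of nonzero entries. Form $Q_o$ from $T_1\cdots T_M$ as follows. For each $\nu$ with $o_\nu\ne0$, replace $T_{o_\nu}$ by $I-T_{o_\nu}$, and delete the factors $T_j$ with $j\in\mathcal W_\nu$ and $j<o_\nu$. In particular $Q_0=T_1\cdots T_M$. We claim
$$\sum_o\theta^{|o|}\|Q_of\|^2\le\|f\|^2.\tag{5}$$
To see this, start from $\|f\|^2$ and process $j=M,\dots,1$ in each term.

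* If $j$ lies in no window, apply the contraction $T_j$.
* If $j$ lies in an unmarked window, split the term in two by (2). Mark the window in the term containing $I-T_j$.
* If $j$ lies in a marked window, do nothing.

No operation increases the sum, and the final sum is the left side of (5).

**Step 3: telescoping.** Suppose $o_\nu=0$. For $i\in\mathcal W_\nu$, let $o[i]$ be $o$ with $o_\nu$ changed to $i$. Let $a\in\{a_\nu,b_\nu\}$. By telescoping,
$$Q'=Q_o+\sum_{i\in\mathcal W_\nu,\ i<a}Q_{o[i]}$$
is $Q_o$ with all factors of $\mathcal W_\nu$ to the left of $T_a$ deleted. The remaining factors on that side commute with $T_a$. So $(I-T_a)Q'=T_aQ_{o[a]}$, that is,
$$(I-T_a)Q_o=T_aQ_{o[a]}-(I-T_a)\sum_{i\in\mathcal W_\nu,\ i<a}Q_{o[i]} .$$
Together with (4), this gives $1_{\Omega_\nu}Q_o=\sum_{i\in\mathcal W_\nu}L_iQ_{o[i]}$, where $L_i\in\mathcal A_\nu$ and $\|L_i\|\le C/\min(1,s)$. So for any product $\chi$ of the indicators,
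$$\|\chi1_{\Omega_\nu}Q_of\|^2\le\Lambda\sum_{i\in\mathcal W_\nu}\|\chi Q_{o[i]}f\|^2,\qquad\Lambda=\frac{Cr}{\min(1,s^2)} .$$

**Step 4: summation.** Iterate the last inequality over a set $S$ of pairs:
$$\Big\|\prod_{\nu\in S}1_{\Omega_\nu}\,Q_0f\Big\|^2\le\Lambda^{|S|}\sum_{\operatorname{supp}o=S}\|Q_of\|^2 .$$
Multiply by $\epsilon^{|S|}$ with $\epsilon=\theta/\Lambda$, and sum over $S$. By (5),
$$\int\prod_\nu(1+\epsilon1_{\Omega_\nu})\,|Q_0f|^2\le\|f\|^2 ,$$
which is (3). Finally, apply Lemma 1 with $w=\frac12\log(1+\epsilon)\sum_\nu1_{\Omega_\nu}$. ∎

**Proposition 5.** Suppose instead that the pairs are disjoint and adjacent, meaning $b_\nu=a_\nu+1$. Then
$$\Sigma\ge c(K,\rho)\log(1+s^2)\sum_\nu\mu(\Omega_\nu).$$

*Proof.* Let $x^\nu$ be the state just before pair $\nu$ acts. It has law $\mu$ and is independent of the two times of that pair. Consider weights
$$w=\sum_\nu\omega(\tau_{a_\nu},\tau_{b_\nu})\,1_{\Omega_\nu}(x^\nu).$$
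Then $T_w$ is $T_1\cdots T_M$ with each product $T_aT_b$ replaced by
$$\mathbb E\big[e^{\omega(\tau,\tau')1_\Omega}\,U^a_{h\tau}U^b_{h\tau'}\big].\tag{6}$$
If each operator (6) is a contraction, Lemma 1 gives $\Sigma\ge\mathbb E\omega\cdot\sum_\nu\mu(\Omega_\nu)$. We use two choices of $\omega$.

First, apply (3) to the two fields alone. This shows that the constant $\omega=\frac12\log(1+c\min(1,s^2))$ is allowed.

Second, by (H) there is a bounded Borel set $J$ with $p=\rho(J)>0$ on which $\rho$ has a bounded density. Apply Lemma 3 to the conditional law on $J$, and take
$$\omega=1_{J\times J}\,\log^+(s^{1/34}/C_{K,L}).$$
Conditioned on both times lying in $J$, the average (6) is a contraction by Lemma 3. Conditioned on the complement, it is an average of unitaries. So this choice is allowed, and $\mathbb E\omega=p^2\log^+(s^{1/34}/C_{K,L})$.

The larger of the two values of $\mathbb E\omega$ is at least $c\log(1+s^2)$. ∎

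## 5. Proof of Theorem A

**Lower bounds.** Put $r^2=x_j^2+x_{j+1}^2+x_{j+2}^2$ and $u=(x_j,x_{j+1},x_{j+2})/r$. The fields $V_j$ and $V_{j+1}$ conserve $r$ and all the other coordinates, and
$$V_j=x_{j-1}(u_2\partial_1-u_1\partial_2),\qquad V_{j+1}=ru_1(u_3\partial_2-u_2\partial_3).$$
So they are $2$-linked at scale $\sigma$, in case (L), on
$$\Omega_j=\{\sigma/2\le x_{j-1}\le2\sigma,\ \ \sigma/2\le r\le2\sigma\}.$$
The number $\mu(\Omega_j)$ depends only on $n$ and is positive for each $n\ge4$. It converges to a positive Gaussian probability as $n\to\infty$. Hence $\mu(\Omega_j)\ge c$.

The fields $V_{j-2},\dots,V_{j+3}$ form a window for this pair. There are $\max(1,\lfloor n/6\rfloor)$ disjoint such windows, so Proposition 4 gives the lower bound in (a). Proposition 5, applied to $(V_1,V_2),(V_3,V_4),\dots$, gives (b).

**Upper bound.** Put $y_j=x_{j+1}e_j-x_je_{j+1}$. The time-$t$ map of $V_j$ has derivative
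$$\mathcal R\,(I+t\,y_je_{j-1}^{\mathsf T}),\tag{7}$$
where $\mathcal R$ is a plane rotation by the angle $tx_{j-1}$. At most one singular value of (7) exceeds $1$, and it is at most $1+|t||y_j|$. The function $A\mapsto\log\max_k\|\wedge^kA\|$ is subadditive, and $\int|y_j|^2d\mu=2\sigma^2$. By Jensen's inequality,
$$\Sigma\le n\log\big(1+\sqrt2\,s\,\mathbb E|\tau|\big).$$

**Part (c).** Write $D\Phi=A_n\cdots A_1$, with factors of the form (7). Each $A_i-I$ is supported on a block of three coordinates. Its norm is at most $\varepsilon_i=|t|(|x_{j-1}|+|y_j|)$, evaluated at the field, time and state of that factor.

Let $\Delta_i$ be the diagonal matrix whose entry at a coordinate is $2^m$, where $m$ is the number of blocks after the $i$-th that contain this coordinate. Then $\Delta_0=8I$ and $\Delta_n=I$. So
$$D\Phi=8\,\tilde A_n\cdots\tilde A_1,\qquad\tilde A_i=\Delta_iA_i\Delta_{i-1}^{-1}.$$
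Off its block, $\tilde A_i$ is the identity. On the block, $\Delta_{i-1}=2\Delta_i$ and the entries of $\Delta_i$ lie in $\{1,2,4\}$. So there $\tilde A_i$ has norm at most $\frac12(1+4\varepsilon_i)$. Hence
$$\log\|\wedge^kD\Phi\|\le k\log8+6\sum_i(\varepsilon_i-\tfrac14)^+ .$$

The variables $(\varepsilon_i/s)^2$ are uniformly integrable, uniformly in $n$. This holds because $\mathbb E\tau^2<\infty$, the time is independent of the state, and $x_j/\sigma$ has bounded fourth moment. Since $(\varepsilon-\frac14)^+\le4\varepsilon^21_{\varepsilon>1/4}$, we get
$$\lambda_1+\dots+\lambda_k\le k\log8+n\cdot o(s^2)\qquad(s\to0),$$
uniformly in $n$ and $k$.

By (a), $\Sigma\ge c_1ns^2$ for $s\le1$. Let $k$ be the number of exponents above $c_1s^2/2$. Their sum is at least $c_1ns^2/2$. For small $s$ this forces $k\log8\ge c_1ns^2/4$. ∎

## 6. Proof of Theorem B

Fix $\kappa\in(0,1)$. Call a mode $k$ *good* if
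$$|k|\ge\kappa N,\qquad1<|k|^2<2N^2,\qquad\int|q_k|^2d\mu\le\kappa^{-2}\sigma^2 .$$
Call a field *good* if its three modes are good and its three coefficients have modulus at least $\kappa$. By the formula for $C_{k\ell}$, these coefficients also have modulus at most $\kappa^{-2}$.

We use the following identities, in which all terms are nonnegative:
$$Z-E=\sum(1-|k|^{-2})|q_k|^2,\qquad2N^2E-Z=\sum(2N^2|k|^{-2}-1)|q_k|^2.\tag{8}$$

**Lemma 6.** Let $S$ be a set of five good modes. The law of $(q_k)_{k\in S}$ has density at least $c_\kappa\sigma^{-10}$ on the ball $\sum_S|q_k|^2\le\kappa^2\sigma^2/2$.

*Proof.* Put $\gamma_k=(1,|k|^{-2})$ and $P=(Z,E)$. For $P'\in\mathbb R^2$, let $F(P')$ be the volume of the polytope
$$\Big\{(I_k)_{k\notin S}:I_k\ge0,\ \sum_{k\notin S}I_k\gamma_k=P'\Big\}.$$
The function $F$ is homogeneous of degree $2N(N+1)-7\le3N^2$.

The extreme modes are not in $S$. So the $\gamma_k$ with $k\notin S$ generate the cone $\mathcal C=\{(z,e):e\le z\le2N^2e\}$, which contains every $\gamma_k$. Translating polytopes shows that $F(P'+P'')\ge F(P')$ for $P''\in\mathcal C$.

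By Fubini's theorem, the density $f$ of $(q_k)_{k\in S}$ is proportional to $F(P-\sum_S|q_k|^2\gamma_k)$. So $f$ is maximal at $0$. By Markov's inequality, $\sum_S|q_k|^2\le10\kappa^{-2}\sigma^2$ with probability at least $\frac12$. Therefore $f(0)\ge c_\kappa\sigma^{-10}$.

On the stated ball, the modes in $S$ contribute at most $\sigma^2=\Xi/N^2$ to each sum in (8). This gives $N^{-2}P-\sum_S|q_k|^2\gamma_k\in\mathcal C$. By monotonicity and homogeneity,
$$f\ge(1-N^{-2})^{3N^2}f(0)\ge e^{-6}f(0)$$
on that ball. ∎

**Lemma 7.** Suppose two good fields have exactly one mode in common and share a coordinate. Then they are $K_\kappa$-linked at scale $\sigma$ on a set $\Omega$ with $\mu(\Omega)\ge c_\kappa$.

*Proof.* Let the tops act on $(x_0,x_1,x_2)$ and $(x_2,x_3,x_4)$, with coefficients $(c_0,c_1,c_2)$ and $(d_2,d_3,d_4)$. Each triple sums to zero, so we can label the coordinates so that $c_1c_2<0$ and $d_2d_3<0$. Put
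$$z_0=\operatorname{sgn}(c_1)\sqrt{|c_1c_2|}\,x_0,\qquad z_1=\sqrt{|c_2/c_1|}\,x_1,\qquad z_2=x_2,$$
$$z_3=\sqrt{|d_2/d_3|}\,x_3,\qquad z_4=\operatorname{sgn}(d_2)\sqrt{|d_2d_3|}\,x_4 .$$
Let $B=c_0c_1$ and $B'=d_3d_4$, so that $\kappa^2\le|B|,|B'|\le\kappa^{-4}$. The two fields become
$$z_0(z_2\partial_1-z_1\partial_2)+Bz_1z_2\partial_0,\qquad z_4(z_3\partial_2-z_2\partial_3)-B'z_2z_3\partial_4 .$$
Both conserve
$$r^2=z_1^2+z_2^2+z_3^2,\qquad J_0=z_0^2-Bz_1^2,\qquad J_4=z_4^2-B'z_3^2 .$$

Let $\varsigma=\epsilon\sigma$, with $\epsilon=\epsilon(\kappa)$ small, and define
$$\Omega=\{\varsigma\le r\le2\varsigma,\ \ z_0,z_4>0,\ \ 5\kappa^{-4}\varsigma^2\le J_0,J_4\le6\kappa^{-4}\varsigma^2\}.$$
On $\Omega$, both $z_0^2$ and $z_4^2$ lie in $[\kappa^{-4}\varsigma^2,10\kappa^{-4}\varsigma^2]$. So their signs are preserved and $\Omega$ is invariant.

Fixing $r,J_0,J_4$ and the remaining coordinates gives a sphere, parametrized by $u=(z_1,z_2,z_3)/r$. On it the fields are $\sigma\mathsf V$ and $\sigma\mathsf W$ in case (E), with
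$$\sigma\alpha=\sqrt{J_0+Br^2u_1^2},\qquad\sigma\beta=\sqrt{J_4+B'r^2u_3^2}.$$
The constant $K$ depends only on $\kappa$.

In the coordinates $x_0,\dots,x_4$, the set $\Omega$ has volume at least $c_\kappa\sigma^5$. For small $\epsilon$ it lies in the ball of radius $\kappa\sigma/2$. Restrict the other five real coordinates of the five modes to a ball of the same radius. Lemma 6 then gives $\mu(\Omega)\ge c_\kappa$. ∎

**Lemma 8.** There are absolute constants $\kappa,c,N_0$ such that the following holds for $N\ge N_0$. Any ordering of the fields can be rearranged, without changing $\Phi$, so that it contains $cN^4$ disjoint adjacent pairs satisfying the hypotheses of Lemma 7.

*Proof.* **Many lattices.** Attach to each field the sublattice of $\mathbb Z^2$ generated by its triad. Two fields with two modes in common have the same lattice.

Consider the triads $(j,k,-j-k)$ with
$$j\in[0.4N,0.5N]\times[0,0.1N],\qquad k\in[0,0.1N]\times[0.4N,0.5N].$$
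Every nonzero vector of $\mathbb Zj+\mathbb Zk$ has sup norm at least $0.3N$. So this lattice has only one point in each of the two boxes, and it determines $(j,k)$. Hence the number $M_{\rm lat}$ of lattices that occur is at least $\lfloor N/10\rfloor^4$.

**Few bad fields.** Let $N\ge2/\kappa$. All but $O(\kappa N^2)$ modes satisfy $|k|\ge\kappa N$ and $|k|_\infty\le(1-\kappa)N$. For these modes both coefficients in (8) are at least $\kappa$, so the sum of their $|q_k|^2$ is at most $N^2\sigma^2/\kappa$. At most $\kappa N^2$ of them can therefore fail to be good. Each mode lies in $O(N^2)$ triads, so $O(\kappa N^4)$ fields contain a mode that is not good.

Next, put $\Pi(k,\ell)=\langle k,\ell^\perp\rangle(|\ell|^2-|k|^2)$. If $|C_{k\ell}|<\kappa$, then $|\Pi(k/N,\ell/N)|\le16\pi\kappa$. As $N\to\infty$, the limsup of $N^{-4}$ times the number of such pairs is at most the volume of the compact set $\{|\Pi|\le16\pi\kappa\}\cap[-1,1]^4$. This volume tends to $0$ with $\kappa$.

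Let $M_{\rm bad}$ be the number of fields that are not good. We can now fix $\kappa$, and then $N_0$, so that
$$M_{\rm lat}-D-4M_{\rm bad}\ge cN^4\qquad(N\ge N_0).$$

**Rearrangement.** Draw an arrow from each field to the next field that involves each of its three coordinates. Each field has at most three successors, and at most $D$ fields have no predecessor. Fields with disjoint coordinates commute. So any listing compatible with the arrows gives the same map $\Phi$, each field keeping its own time.

Build such a listing one field at a time. Say that a field is *released* by the last of its predecessors to be listed. Call the release *useful* if both fields are good and their lattices differ. Such a pair satisfies the hypotheses of Lemma 7. Whenever the field just listed makes a useful release, list a usefully released field next. Otherwise list any available field.

For each lattice, consider the first listed field with that lattice. If it has a predecessor, it is released by a field with a different lattice. This release is useful unless the field is bad (at most $M_{\rm bad}$ cases) or its releaser is bad (at most $3M_{\rm bad}$ cases). So there are at least $cN^4$ useful releases.

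Each field makes at most three releases. So the listing has at least $cN^4/3$ adjacent useful pairs, and at least half of them can be chosen disjoint. ∎

**Conclusion.** For $N\ge N_0$, Lemmas 7 and 8 and Proposition 5 give $\Sigma\ge cN^4\log(1+s^2)$.

For $3\le N<N_0$, take the fields of type $(a,a,a)$ of the triads
$$\{(1,1),(2,0),(-3,-1)\},\qquad\{(1,1),(1,2),(-2,-3)\}.$$
The squared lengths are $2,4,10$ and $2,5,13$, so all coefficients are nonzero. By (8), each of the five modes satisfies $|q_k|^2\le3\Xi=3N^2\sigma^2$. So both fields are good for a smaller absolute value of $\kappa$. Apply Lemma 7 and Proposition 4, with one window containing all the fields. This gives $\Sigma\ge c\min(1,s^2)$, which suffices because $N$ is bounded.

Finally, $\lambda_1\ge\Sigma/D$. ∎

## 7. Proof of Theorem C

Let $(\zeta_x)$ be a Borel family of probability measures on the projective spaces of $T_x\mathcal X$, or of $T^*_x\mathcal X$. Call it *equivariant* if $\Phi_*\zeta_x=\zeta_{\Phi(x)}$ for almost every $(x,\tau)$.

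**Lemma 9.** If an equivariant family exists for some $h>0$, then the splitting is rigid.

Regularizing such families by a strong Feller property is a known idea [12, 13]. The point here is to average pull-backs. This avoids the density condition that restricts $h$ in [2].

*Proof.* By Nagano's theorem (see [1]), the bracket condition holds at every point of $\mathcal X$. Let $P$ be the transition kernel. By [2, Proposition 5.6], each point has a neighbourhood on which some power $P^m$ is strong Feller, for every $h$. On that neighbourhood put
$$\tilde\zeta_x=\mathbb E\big[(\Phi^m)^{-1}_*\zeta_{\Phi^m(x)}\big].$$
Then $\tilde\zeta=\zeta$ almost everywhere.

We claim that $\tilde\zeta$ is weakly continuous. Let $x_i\to x$ and $\epsilon>0$. By Lusin's theorem, $\zeta$ is continuous on a closed set $F$ with $P^m(x,F)>1-\epsilon$. By the strong Feller property, $P^m(x_i,F)>1-\epsilon$ for large $i$. Since $\Phi^m(x_i)\to\Phi^m(x)$, it follows that $\zeta_{\Phi^m(x_i)}\to\zeta_{\Phi^m(x)}$ in probability. Bounded convergence proves the claim.

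These local versions agree on $\mathcal S=\operatorname{supp}\mu$, so we may take $\zeta$ continuous on $\mathcal S$. By continuity, $\Phi(x)\in\mathcal S$ and equivariance holds for all $x\in\mathcal S$ and all times in $\operatorname{supp}\rho$. This support contains $[0,\varepsilon]$. Setting all times but one to zero and iterating, we get both properties for every $\varphi^j_t$ with $t\ge0$.

The interior $U$ of $\mathcal S$ is invariant under all these maps. It is nonempty by [2, Theorem 2.3], which shows that the set reachable in positive times from a point has interior. By ergodicity, $\mu(U)=1$.

We now use Furstenberg's dichotomy. Suppose $\zeta_x$ charges a proper subspace. Among the charged subspaces of least dimension, take those of largest mass. There are finitely many; let $p(x)$ be their number. If no proper subspace is charged, put $p(x)=0$.

The function $p$ is invariant, so it is almost everywhere constant. The indicators of its level sets are fixed by $P^m$, so they are continuous on $\mathcal S$. Hence $p$ is constant on $\mathcal S$.

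If $p>0$, the chosen subspaces form an invariant finite family. If $p=0$, there is an inner product, unique up to scale, for which $\zeta_x$ is isotropic. This is Tyler's scatter functional [14], and uniqueness makes it an invariant conformal structure. In the cotangent case, pass to annihilators or to dual inner products. ∎

**Part (a).** If $d\lambda_1=\sum_i\lambda_i$, then Baxendale's theorem gives an equivariant family ([12, Corollary 5.6], as quoted in [2, Section 4]). By Lemma 9 the splitting is then rigid.

**Part (b).** Let $\mathcal P$ be the set of probability measures on the projective cotangent bundle with marginal $\mu$. It is compact and convex. By Lemma 9, no element of $\mathcal P$ is invariant under all the lifted flows.

By compactness, finitely many functions of the form $F\circ\varphi^j_t-F$, with $F$ bounded and continuous, already witness this. By separation in finite dimensions, some linear combination $G$ of them has integral at least $2$ against every element of $\mathcal P$. Let $w_0(x)$ be the minimum of $G$ on the fibre over $x$. A measurable choice of minimizer shows that $\int w_0\,d\mu\ge2$.

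For $g\in\mathcal H$, unitarity and (1) give
$$\Big|\int(F\circ\varphi^j_t-F)|g|^2\Big|\le2\|F\|_\infty\|g\|\,\|g-U^j_tg\|\le\frac{C\,\|g\|\,\|(I-T_j)g\|}{\min(1,h)} .$$

Take $g=T_1\cdots T_Mf$, and put $f_j=T_{j+1}\cdots T_Mf$. By (2),
$$\theta\sum_j\|f_j-f_{j-1}\|^2\le\|f\|^2-\|g\|^2 .$$
Also $\|(I-T_j)g\|\le\|f_j-f_{j-1}\|+2\|g-f_j\|$. Combining these estimates,
$$\int w_0|g|^2\le\int G|g|^2\le\|g\|^2+\frac{C}{\min(1,h^2)}\big(\|f\|^2-\|g\|^2\big).$$

So $\int(1+\epsilon(w_0-1))|g|^2\le\|f\|^2$ for $\epsilon=c\min(1,h^2)$ with $c$ small. Apply Lemma 1 with $w=\frac12\log(1+\epsilon(w_0-1))$. Since $w_0$ is bounded, a further decrease of $c$ gives
$$d\lambda_1\ge\Sigma\ge\int w\,d\mu\ge\epsilon/4 .\qquad∎$$
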